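\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\def\C{\mathbf C}
\def\Z{\mathbf Z}
\def\R{\mathbf R}
\def\Q{\mathbf Q}
\def\PP{\mathbf P}
\def\LL{\mathcal L}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\ZZ{\mathcal Z}
\def\Mb{\overline{\mathcal M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\LARGE Twisted orbifold quantum cohomology\\[4pt] beyond flat gerbes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The stringy invariants of an orbifold come with a choice of twisting, and they do not all admit the same choices. The orbifold cohomology ring can be twisted by discrete torsion \cite{VW} and, more generally, by any of Ruan's inner local systems \cite{R}. Orbifold K-theory can be twisted by any gerbe. The two are related: the holonomy line bundle of a gerbe is an inner local system \cite{LU}, and the twisted Chern character takes its coefficients in it \cite{TX}.

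For quantum cohomology less is known. Pan, Ruan and Yin \cite{PRY} proved that the holonomy of a \emph{flat} gerbe gives flat trivializations of the coefficient systems on all moduli spaces of orbifold stable maps, compatible with gluing. This is the structure needed to define twisted Gromov-Witten invariants, and we shall call it a \emph{twisting}. They point out that their argument breaks down for a gerbe with curvature. To our knowledge, the later work on the subject also assumes flatness; see for example \cite{CoR}, \cite{TT} and, on the physical side, \cite{BT}. Sigma models with curvature have been studied in physics \cite{KL}, but their targets are generalized complex manifolds.

In this article we find all twistings of a projective orbifold $X$. The answer (Theorem \ref{T:main}) is as follows.

\begin{quote}
\emph{An inner local system admits a twisting if and only if it is induced by a flat gerbe near each algebraic surface in $X$. For a gerbe with curvature $H$, this means that $H$ has integral periods on those $3$-cycles of the underlying variety which lie on algebraic surfaces. Two twistings differ by a unique character of the group of $1$-cycles modulo algebraic equivalence.}
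\end{quote}

Surfaces appear because the flatness of a trivialization can be tested on one-parameter families of stable maps, and such a family sweeps out a surface. The necessity of the condition is the harder direction, since a twisting is not assumed to come from any geometric construction.

The condition is much weaker than flatness. On a very general Calabi-Yau orbifold of dimension three, \emph{every} gerbe satisfies it. There the theorem of Pan, Ruan and Yin holds with ``flat'' replaced by ``with harmonic curvature'', and the inner local systems which admit a twisting are exactly those which come from gerbes (Theorems \ref{T:hol} and \ref{T:CY}). Lupercio and Uribe \cite{LU} had suggested that these are the relevant ones. For a very general complex structure on $T^6/(\Z_2\times\Z_2)$, the flat gerbes account for a subgroup of index $4^8$ among them. One of the new theories has Hodge numbers $(39,3)$, which no flat gerbe produces.

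On the other hand, the hope that every gerbe on every orbifold twists quantum cohomology is false. We give a gerbe on $\PP(1,1,2)\times E$, with $E$ an elliptic curve, for which no way of counting stable maps with nonzero weights gives an associative product.

Unlike \cite{PRY}, we do not treat symplectic orbifolds, and we do not claim that the new invariants are deformation invariant. Indeed, the existence of a twisting can depend on the complex structure (Section \ref{S:VW}).

Several ideas are borrowed from the theory of algebraic cycles. The description of $3$-cycles on surfaces by families of curves follows Voisin \cite{V2} and Z.~Tian \cite{ZT}. The comparison of stable maps having the same image cycle is related to work of Koll\'ar and Tian \cite{KT} on smooth varieties. The argument with a very general complex structure goes back to Griffiths \cite{G}; see \cite{V1} for Calabi-Yau manifolds.

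Section 2 recalls the definitions and the theorem for flat gerbes. Section 3 studies when an inner local system comes from a flat gerbe over an open set. Section 4 contains the geometry of families of stable maps. The main theorems are proved in Section 5, and Section 6 is devoted to examples.

\section{A review of twisted Gromov-Witten invariants}

\subsection{Orbifold stable maps}
Throughout, $X$ is a projective orbifold, that is, a connected smooth proper Deligne-Mumford stack over $\C$ whose coarse space $|X|$ is projective. Let $p:X\to|X|$ be the projection. For $U\subset|X|$ open in the classical topology, put $X_U=p^{-1}(U)$. Homology has integer coefficients unless stated otherwise. As a coefficient group, $S^1$ is discrete and written multiplicatively.

A \emph{curve} (respectively a \emph{surface}) in $|X|$ is a closed algebraic subset of dimension at most one (respectively two). Such a subset has a basis of open neighborhoods which deformation retract to it. We call these neighborhoods \emph{regular}. Put
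$$N(X)=\bigcup_{W}\operatorname{im}\big(H_3(W)\to H_3(|X|)\big),$$
where $W$ runs over all surfaces in $|X|$. It is a subgroup of $H_3(|X|)$.

The inertia orbifold $\wedge X$ consists of the pairs $(x,g)$ with $g$ in the local group $G_x$. We write $\Mb_{g,k}(X,A)$ for the moduli stack of orbifold stable maps of class $A\in H_2(|X|)$ \cite{CR}, \cite{AV}, \cite{AGV}. We use the version with a section of the gerbe at each marked point, with its virtual class normalized as in \cite{Ts}. It is a proper Deligne-Mumford stack with evaluation maps $e_i$ to $\wedge X$. A stable map $f:\Sigma\to X$ has an image cycle $z(f)$ on $|X|$, the push-forward of the fundamental cycle of $|\Sigma|$.

\subsection{Inner local systems and twistings}
An \emph{inner local system} \cite{R}, \cite{PRY} is a flat line bundle $\LL$ on $\wedge X$ with flat isomorphisms
$$\LL_{(x,g)}\otimes\LL_{(x,h)}\longrightarrow\LL_{(x,gh)}$$
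over the orbifold of triples $(x,g,h)$. This product is required to be associative, and its unit trivializes $\LL$ on the nontwisted sector. The product trivializes a power of $\LL$, so $\LL$ has a canonical flat metric and we may regard it as a circle bundle. Then $\widetilde G_x=\bigsqcup_g\LL_{(x,g)}$ is a central extension of $G_x$ by $S^1$. We pair $\LL_{(x,g)}$ with $\LL_{(x,g^{-1})}$ by the product. Up to the degree shift, $H^*_{CR}(X,\LL)=H^*(\wedge X,\LL)$.

\begin{defn}
A \emph{twisting} for $\LL$ is a collection $\theta$ of flat unit sections of the bundles $\bigotimes_ie_i^*\LL$ on all the spaces $\Mb_{g,k}(X,A)$, with the following properties.
\begin{description}
\item[(T1)] $\theta$ is compatible with permutations of the marked points.
\item[(T2)] If $f$ is obtained by gluing two marked points of one or two stable maps, then $\theta(f)$ is obtained from the values of $\theta$ on these maps by the pairing at the glued points.
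\item[(T3)] On the constant map at $x$ from a three-pointed sphere with monodromies $g_1,g_2,g_3$, where $g_1g_2g_3=1$, we have $\theta=u_1\otimes u_2\otimes u_3$ with $u_1u_2u_3=1$.
\item[(T4)] $\theta$ is unchanged when a nontwisted marked point is forgotten.
\end{description}
\end{defn}

Requiring unit length is harmless, since we can divide by the length. A twisting identifies $\bigotimes_ie_i^*\LL$ with the constant sheaf $\C$. Following \cite[Definition 5.4]{PRY}, for $\alpha_i\in H^*_{CR}(X,\LL)$ we put
$$\Psi^\theta_{g,k,A}(\alpha_1^{l_1},\dots,\alpha_k^{l_k})=\theta_*\Big(\prod_i\psi_i^{l_i}e_i^*\alpha_i\Big)[\Mb_{g,k}(X,A)]^{vir}.$$

These invariants satisfy the symmetry, splitting, genus reduction, string, dilaton and divisor axioms. Indeed, the identities between virtual classes behind the axioms do not involve $\LL$, and (T1), (T2), (T4) match the trivializations on their two sides. One only has to replace the class of the diagonal by the Gysin image of the section of $\LL\boxtimes\LL$ given by the pairing along $(x,g)\mapsto((x,g),(x,g^{-1}))$. By Poincar\'e duality this image is the tensor dual to the pairing on $H^*_{CR}(X,\LL)$. Thus a twisting gives an associative quantum product, which deforms Ruan's twisted cup product by (T3).

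Since $\LL$ is an orbifold bundle, each $g\in G_x$ gives maps $\LL_{(x,h)}\to\LL_{(x,ghg^{-1})}$, written $v\mapsto g\cdot v$. We call $\LL$ \emph{commutative} if $uv=(g\cdot v)u$ for all $u\in\LL_{(x,g)}$ and $v\in\widetilde G_x$.

\begin{lem}\label{L:comm}
If $\LL$ admits a twisting, it is commutative.
\end{lem}
\begin{proof}
Rotating the section at a marked point with evaluation $(x,g)$ is an automorphism of the stable map. It preserves $\theta$, so $g$ acts trivially on $\LL_{(x,g)}$.

Now exchange the first two marked points of the map in (T3). The half twist identifies the result with the map whose monodromies are $g_1g_2g_1^{-1},g_1,g_3$. Up to rotations, the induced isomorphisms of evaluations are the identities of $(x,g_1)$ and $(x,g_3)$ and the arrow $g_1:(x,g_2)\to(x,g_1g_2g_1^{-1})$. By (T1) and (T3), $u_1u_2u_3=1$ implies $(g_1\cdot u_2)u_1u_3=1$.
\end{proof}

\subsection{The flat case}
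A gerbe $\G$ is a central extension by the circle of a groupoid presenting the orbifold. Gerbes, smooth or continuous, are classified by their class $c(\G)\in H^3(BX,\Z)$. The curvature $H$ of a connection is normalized so that it represents $c(\G)$ in $H^3(BX,\R)=H^3(|X|,\R)$. Its periods on $H_3(|X|)$ are rational, but need not be integers. Adding a global $2$-form $\beta$ to the connection changes $H$ by $d\beta$. A gerbe with flat connection is the same as a gerbe given by a locally constant cocycle. Such gerbes are classified by $H^2(BX,S^1)$.

The holonomy line bundle $\LL_\G$ is the restriction of the central extension to the arrows with equal source and target. It is a commutative inner local system. Its flat structure is the one for which sections of finite order are flat, so it depends only on the continuous gerbe \cite{LU}, \cite{TX}, \cite{BSS}. A connection assigns to each stable map $f$ its holonomy $\theta_\G(f)\in\bigotimes_i\LL_{e_i(f)}$, computed on the real blow-up of the domain \cite[Section 5.1]{PRY}. Adding $\beta$ to the connection multiplies $\theta_\G(f)$ by $\exp(2\pi i\int_\Sigma f^*\beta)$.

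\begin{thm}[Pan-Ruan-Yin]\label{T:PRY}
Let $\F$ be a flat gerbe on $X_U$. On the open substacks of stable maps with image in $U$, the section $\theta_\F$ is flat and satisfies (T1)--(T4). Tensoring $\F$ with the pull-back of $c\in H^2(U,S^1)$ multiplies $\theta_\F(f)$ by $c(z(f))$.
\end{thm}

The first assertion is \cite[Section 5, Theorems 5.1 and 5.2]{PRY}. It is stated there for $U=|X|$, but the proofs involve only a neighborhood of the image of the stable map. The second is \cite[Theorem 6.1]{PRY}, applied to the components of $|\Sigma|$.

\section{Gerbes and flat models}

\begin{defn}
A \emph{flat model} of $\LL$ over an open set $U\subset|X|$ is a flat gerbe $\F$ on $X_U$ with an isomorphism of inner local systems $\LL_\F\cong\LL|_U$. Let $P(U)$ be the set of isomorphism classes of flat models. For a closed algebraic set $Y\subset|X|$, put $P(Y)=\varinjlim_{U\supset Y}P(U)$.
\end{defn}

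A gerbe pulled back from $U$ has a canonically trivial holonomy line bundle. Hence $H^2(U,S^1)$ acts on $P(U)$. An element $b\in P(Y)$ gives a section $\theta_b$ of $\bigotimes_ie_i^*\LL$ on the stable maps with image in $Y$.

\begin{lem}\label{L:model}
Suppose that $\LL$ is commutative. There are a singular cocycle $a\in Z^3(|X|,S^1)$ and bijections
$$P(Y)\cong\{b\in C^2(Y,S^1):\delta b=a|_Y\}/\delta C^1(Y,S^1),$$
for $Y$ open or closed algebraic, compatible with restriction and with the action of $H^2(Y,S^1)$.
\end{lem}
\begin{proof}
Flat models form a stack of $2$-groupoids $\mathcal P$ on $|X|$. The stack of flat gerbes on the space $|X|$ acts on it. We claim that $\mathcal P$ is a torsor for this action.

It is enough to check this on $U=V/G$, where $V$ is a ball with a linear action. The sets $V^g$ and $V^g\cap V^h$ are balls containing the origin. So restriction to the origin identifies the groupoid of commutative inner local systems on $[V/G]$ with that of central extensions of $G$ by $S^1$. It has $\pi_0=H^2(G,S^1)$ and $\pi_1=H^1(G,S^1)$. The $2$-groupoid of flat gerbes on $[V/G]$ has the same $\pi_0$ and $\pi_1$, and has $\pi_2=S^1$. The functor $\F\mapsto\LL_\F$ sends a group cocycle to the extension it defines (compare \cite[Theorem 4.2]{PRY}), so it is bijective on $\pi_0$ and $\pi_1$. Its fiber $\mathcal P(U)$ is therefore nonempty, connected and simply connected, and its $\pi_2$ is the group $S^1$ of constants. The same is true of the flat gerbes on the contractible space $U$. This proves the claim.

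Thus $\mathcal P$ is a $2$-gerbe banded by the constant sheaf $S^1$. Such objects are classified by $H^3(|X|,S^1)$ \cite{Br}, \cite[Section 7.2.2]{Lu}. More precisely, as $|X|$ is a polyhedron, $\mathcal P$ is the stack of null-homotopies of a map $|X|\to K(S^1,3)$. Representing this map by a cocycle $a$ gives the statement for open sets. For closed algebraic sets we pass to regular neighborhoods.
\end{proof}

In particular, $P(Y)$ is nonempty exactly when $a$ is trivial on $H_3(Y)$. It is then a torsor under $H^2(Y,S^1)=\Hom(H_2(Y),S^1)$.

\begin{lem}\label{L:periods}
Let $\G$ be a gerbe with curvature $H$. Then $\LL_\G$ has a flat model over $U$ if and only if $H$ has integral periods on $H_3(U)$.
\end{lem}
\begin{proof}
We first show that a gerbe on $X_U$ whose inner local system is trivial is pulled back from a continuous gerbe on $U$. Fix a trivialization of the inner local system. On a linear chart $[V/G]$ the gerbe is determined by the central extension at the origin, so it is trivial. After multiplying by a character of $G$, we may assume that its trivialization induces the fixed trivialization of the inner local system. On an overlap, two such trivializations differ by an orbifold line bundle on which all local groups act trivially. These line bundles descend to the coarse space, together with their products on triple overlaps. They define the required gerbe on $U$.

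It follows that $\LL_\G\cong\LL_\F$ over $U$ if and only if $c(\G)-c(\F)\in p^*H^3(U,\Z)$. The classes of flat gerbes form the kernel of $H^3(BX_U,\Z)\to H^3(U,\R)$. Hence a flat model exists if and only if $[H]$ lies in the image of $H^3(U,\Z)$. By the universal coefficient theorem, this is the stated condition.
\end{proof}

\section{Families of orbifold stable maps}

In this section $T$ denotes a smooth connected projective curve.

\subsection{One-parameter families}

\begin{lem}\label{L:test}
Let $\Lambda$ be a flat circle bundle on a proper Deligne-Mumford stack $M$. Suppose that $s$ assigns to each point of $M$ an element of the fiber of $\Lambda$, compatibly with isomorphisms. If the pull-back of $s$ by every morphism $T\to M$ is flat, then $s$ is a flat section.
\end{lem}
\begin{proof}
By Chow's lemma and resolution, there is a proper surjection $M'\to M$ from a disjoint union of smooth projective varieties. Any two distinct points of a component of $M'$ lie on a smooth complete intersection curve. By the Lefschetz theorem, every path between them is homotopic to a path in this curve. So $s$ is flat on $M'$. On a chart of $M$ where $\Lambda$ is trivial, $s$ is a function to a discrete set. It is continuous because a proper surjection is a topological quotient map.
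\end{proof}

We use two standard facts about a smooth connected curve $V$ over an algebraically closed field $k\supset\C$.

First, a morphism $\xi:V\to X$ with $p\xi$ nonconstant extends uniquely to a representable morphism from a smooth proper orbicurve. Marking the orbifold points gives a stable map, the \emph{completion} of $\xi$. It depends only on the restriction of $\xi$ to the generic point.

Second, a morphism $V\to|X|$ lifts to $X$ on a dense open set. Indeed, its generic lifts are the sections of a finite gerbe over $k(V)$. This gerbe has a section because the absolute Galois group of $k(V)$ is projective.

\begin{lem}\label{L:limit}
Let $V\to T$ be a smooth quasi-projective morphism of relative dimension one, and let $F:V\to X$ be a morphism. After a finite base change, there is a family $f_t$, $t\in T$, which is a finite disjoint union of families of stable maps, such that:
\begin{enumerate}
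\item its generic fiber is the completion of the nonconstant components of the generic fiber of $F$;
\item for every $t$, the nonconstant components of $F_t$ are generically isomorphic to distinct components of $f_t$.
\end{enumerate}
\end{lem}
\begin{proof}
Complete the nonconstant components of the geometric generic fiber. The resulting stable maps are defined over a finite extension of $\C(T)$. By properness of the moduli stack, they extend over a finite cover of $T$. This gives (1).

The total space $C$ of the coarse curves is a normal surface. Let $Y$ be a component of $V_t$ on which $pF$ is nonconstant. Then $pF$ is also nonconstant on the general fibers of the component of $V$ containing $Y$, so this component is birational to a component of $C$. The birational map is defined at the generic point of $Y$. It does not contract $Y$, because it commutes with the maps to $|X|$. It therefore identifies the discrete valuation ring $\mathcal O_{V,Y}$ with the local ring of $C$ along a component of $C_t$. The two morphisms from the spectrum of this ring to $X$ are isomorphic at the generic point. Since the diagonal of $X$ is finite, they are isomorphic. This gives (2).
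\end{proof}

\subsection{Traces}
A \emph{family of cycles} over $T$ is a two-dimensional algebraic cycle $\ZZ$ on $T\times|X|$ whose components dominate $T$. Its fibers $z_t$ are $1$-cycles on $|X|$, and the differences $z_t-z_{t'}$ generate algebraic equivalence. A family of stable maps gives a family of cycles with $z_t=z(f_t)$.

Let $\gamma$ be a semialgebraic path in $T$. The part of $\ZZ$ over $\gamma$ is an oriented semialgebraic $3$-chain. Its projection to $|X|$ is the \emph{trace} $\tr(\gamma)$, and
$$\partial\tr(\gamma)=z_{\gamma(1)}-z_{\gamma(0)}.$$
We regard the trace as an element of
$$\mathcal R=\varinjlim_BH_3(|X|,B),$$
where $B$ runs over the curves in $|X|$. Note that $H_3(|X|)\subset\mathcal R$, because $H_3(B)=0$. Traces are additive under concatenation. They do not change if we pull $\ZZ$ back to a finite cover of $T$ and lift the path. On loops, $\tr$ is the map $H_1(T)\to H_3(|X|)$ induced by the correspondence $\ZZ$, and it takes values in $N(X)$.

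\begin{lem}\label{L:lift}
After a finite base change, every family of cycles is an integral combination of families coming from stable maps.
\end{lem}
\begin{proof}
After a finite base change, each component of $\ZZ$ has a dense open subset $V$, smooth over $T$, on which the projection to $|X|$ lifts to $X$. This is the second fact above, applied to the geometric generic fiber. Now use Lemma \ref{L:limit}(1).
\end{proof}

The next proof is a relative form of the argument with the Poincar\'e divisor in \cite{V2}; see also \cite{ZT}.

\begin{prop}\label{P:trace}
Every element of $N(X)$ is, in $\mathcal R$, a sum of traces of paths in families of stable maps.
\end{prop}
\begin{proof}
Let $\sigma\in H_3(W)$, where $W$ is a surface. Let $\nu:S\to W$ be a resolution of the two-dimensional components. Choose a curve $B\subset W$ outside which $\nu$ is an isomorphism, and put $E=\nu^{-1}(B)$. Then $H_3(S,E)\cong H_3(W,B)$. Paths lift to finite covers of $T$. So, by Lemma \ref{L:lift}, it suffices to prove the following for $S$ connected: each $\Gamma\in H_3(S,E)$ is, after enlarging $E$, the trace of a path in a family of divisors on $S$.

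The boundary $\Delta=\partial\Gamma\in H_2(E)$ is a divisor homologous to zero on $S$. Choose an effective divisor $D$ such that $D+\Delta$ is effective and every line bundle with first Chern class $[D]$ is very ample without higher cohomology. The effective divisors of class $[D]$ then form a projective bundle $\mathbf D$ over the torus $\Pic^{[D]}(S)$. Let $T\subset\mathbf D$ be a smooth complete intersection curve through $D$ and $D+\Delta$. The trace on loops is, up to sign, the composite
$$H_1(T)\to H_1(\Pic^{[D]}(S))\cong H^1(S,\Z)\cong H_3(S).$$
This is because the $(1,1)$ K\"unneth component of the universal divisor is that of the Poincar\'e bundle. The composite is onto by the Lefschetz theorem.

Take any path in $T$ from $D$ to $D+\Delta$. Its trace has the same boundary as $\Gamma$, so it differs from $\Gamma$ by an element of $H_3(S)$. Adding a suitable loop to the path removes the difference.
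\end{proof}

\subsection{Stable maps with the same cycle}
Many stable maps share one image cycle. They differ by constant components, by the choice of a covering, and by the choice of a lift from $|X|$ to $X$. We show that a multiplicative function cannot tell them apart.

\begin{prop}\label{P:cycle}
Let $B\subset|X|$ be a curve, and let $\phi$ be an $S^1$-valued function on the isomorphism classes of stable maps with image in $B$. Suppose that $\phi$ is constant in families over connected curves, invariant under permuting marked points and forgetting nontwisted ones, multiplicative under gluing, and equal to $1$ on constant maps from three-pointed spheres. Then $\phi(f)=\chi(z(f))$ for a unique character $\chi$ of $H_2(B)$.
\end{prop}
\begin{proof}
\emph{Step 1: constant components.} A constant stable map factors through some $BG_x$. The moduli stack of stable maps to $BG_x$ is proper and flat over $\Mb_{g,k}$ \cite{ACV}. So the map deforms to one whose components are all three-pointed spheres, and $\phi=1$ on it.

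Hence $\phi(f)$ is the product of the values of $\phi$ on the completions of the nonconstant components of $f$. For a morphism $\xi$ from a smooth curve, possibly open or disconnected, we define $\phi(\xi)$ and $z(\xi)$ by completing its nonconstant components. We then have the following principle.

\begin{itemize}
\item[$(*)$] Let $F:V\to X$ be as in Lemma \ref{L:limit}, with image in $B$. If $z(F_{t_0})$ and $z(F_{t_1})$ are both equal to $z(F_t)$ for general $t$, then $\phi(F_{t_0})=\phi(F_{t_1})$.
\end{itemize}

Indeed, the family of cycles of $f_t$ is supported on $T\times B$, so $z(f_t)$ is constant. Thus the components of $F_{t_j}$ account for all of $z(f_{t_j})$, and the other components of $f_{t_j}$ are constant. So $\phi(F_{t_j})=\phi(f_{t_j})$, which does not depend on $j$.

\emph{Step 2: change of lift.} Let $\xi,\xi':U\to X$ lift the same nonconstant map from a smooth connected affine curve $U$ to $B$. We claim that $\phi(\xi)=\phi(\xi')$. The idea is to change the lift by dragging an extra orbifold point from one puncture to another.

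Shrink $U$ so that $\mathbf G=\operatorname{Aut}(\xi)$ is finite \'etale over $U$ and $\operatorname{Isom}(\xi,\xi')$ is a $\mathbf G$-torsor. For any $V\to U$, twisting $\xi$ by a $\mathbf G$-torsor on $V$ gives a morphism $V\to X$ with the same map to $|X|$. Fix $x\in U$ and put $\Pi=\mathbf G_x\rtimes\pi_1(U,x)$. For $V$ connected, a torsor trivialized at a base point over $x$ is the same as a lift $\pi_1(V)\to\Pi$ of $\pi_1(V)\to\pi_1(U,x)$. It is algebraic by the Riemann existence theorem. In particular, $\xi$ and $\xi'$ are given by two splittings of $\Pi\to\pi_1(U,x)$.

Choose disjoint oriented arcs $\delta_1,\dots,\delta_r$ with ends at punctures, which cut $U$ into a disc containing $x$. The dual loops $\gamma_1,\dots,\gamma_r$ freely generate $\pi_1(U,x)$. We may change the image of one generator at a time. So it suffices to compare two splittings $\rho,\rho'$ which agree on $\gamma_2,\dots,\gamma_r$.

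For $t\in\delta_1$, the group $\pi_1(U\setminus\{t\},x)$ is free on $\gamma_1^-,\gamma_1^+,\gamma_2,\dots,\gamma_r$, where $\gamma_1^-$ crosses $\delta_1$ before $t$ and $\gamma_1^+$ crosses it after $t$. Define a lift $\rho_t$ to $\Pi$ by
$$\rho_t(\gamma_1^+)=\rho(\gamma_1),\qquad\rho_t(\gamma_1^-)=\rho'(\gamma_1),\qquad\rho_t(\gamma_j)=\rho(\gamma_j)\quad(j\ge2).$$
The pairs consisting of a point $t\in U\setminus\{x\}$ and a lift $\pi_1(U\setminus\{t\},x)\to\Pi$ form a finite covering of $U\setminus\{x\}$. Let $T^\circ$ be the component containing the path $(t,\rho_t)$, and let $T$ be its smooth compactification. The path has an initial point $\tau$ and an end point $\tau'$ in $T$, both lying over punctures of $U$.

Let $V^\circ\subset U\times T^\circ$ be the complement of the graph of $T^\circ\to U$. It is a fiber bundle over $T^\circ$ with the section $\{x\}\times T^\circ$. So $\pi_1(V^\circ)$ is the semidirect product of $\pi_1(U\setminus\{t\},x)$ and $\pi_1(T^\circ)$. By the definition of $T^\circ$, the second factor preserves $\rho_t$. Hence $\rho_t$ extends to $\pi_1(V^\circ)$, trivially on the second factor. We get a $\mathbf G$-torsor on $V^\circ$ which is trivialized along the section.

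Put $V=V^\circ\cup(U\times\{\tau,\tau'\})$, an open subset of $U\times T$. The added divisors have meridians in the section, so the torsor extends to $V$. For $t$ near the start of $\delta_1$, the fixed loop $\gamma_1$ is $\gamma_1^+$. For $t$ near the end, it is $\gamma_1^-$. So the torsor is given by $\rho$ on $U\times\{\tau\}$ and by $\rho'$ on $U\times\{\tau'\}$. All nonempty fibers of $V\to T$ map birationally to $U$, and $(*)$ proves the claim.

\emph{Step 3: change of covering.} Here we use a pencil, as in \cite{KT}. Let $B_0$ be a one-dimensional component of $B$, with function field $K$. Choose a lift $\xi_0$ of its generic point and put $\chi(B_0)=\phi(\xi_0)$. The classes of these components form a basis of $H_2(B)$, so this defines $\chi$, and no other choice is possible.

Let $\xi$ be a morphism from a connected curve which covers $B_0$ with degree $d$. We must show that $\phi(\xi)=\chi(B_0)^d$. By Step 2 we may assume that $\xi$ is the pull-back of $\xi_0$. Write the function field of its domain as $K[y]/(Q_0)$, with $Q_0$ monic of degree $d$, and put
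$$Q_t=(1-t)Q_0+t\prod_{j=1}^d(y-j).$$
Let $U\subset B_0$ be a smooth dense open set on which $\xi_0$ and the coefficients of $Q_0$ are defined. Let $V\subset U\times\C_y\times\C_t$ be given by $Q_t=0$ and $\partial_yQ_t\ne0$. It is \'etale over $U\times\C_t$. The map $V_t\to U$ has degree $d$ for $t=0$, for $t=1$ and for general $t$. The fiber $V_1$ consists of $d$ copies of $U$. Applying $(*)$ to the pull-back of $\xi_0$, with $T=\PP^1$, gives $\phi(\xi)=\phi(\xi_0)^d$.
\end{proof}

\section{Orbifold quantum cohomology twisted by an inner local system}

\subsection{Existence and classification}

\begin{thm}\label{T:main}
Let $\LL$ be an inner local system on a projective orbifold $X$. The following are equivalent.
\begin{description}
\item[(a)] $\LL$ admits a twisting.
\item[(b)] Every surface in $|X|$ has a neighborhood over which $\LL$ is the holonomy line bundle of a flat gerbe.
\end{description}
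If $\LL$ is the holonomy line bundle of a gerbe with curvature $H$, they are also equivalent to:
\begin{description}
\item[(c)] $H$ has integral periods on $N(X)$.
\end{description}
When twistings exist, they form a torsor under the characters $\chi$ of the group of $1$-cycles on $|X|$ modulo algebraic equivalence. The action multiplies $\theta(f)$ by $\chi(z(f))$.
\end{thm}

By comparison, Lemma \ref{L:periods} says that $\LL_\G$ is covered by \cite{PRY} exactly when $H$ has integral periods on all of $H_3(|X|)$.

\begin{proof}
The equivalence of (b) and (c) is Lemma \ref{L:periods} for regular neighborhoods of surfaces.

\emph{(b) implies (a).} By (b), $\LL$ is commutative, and each $P(W)$ is a nonempty torsor under $\Hom(H_2(W),S^1)$. Give this group its usual compact topology. The sets $P(W)$ then form an inverse system of nonempty compact Hausdorff spaces, indexed by the directed set of surfaces. So the inverse limit contains an element $(b_W)$.

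Put $\theta(f)=\theta_{b_W}(f)$ for any $W$ containing the image of $f$. Each instance of (T1)--(T4) involves finitely many stable maps, so it follows from Theorem \ref{T:PRY}. A family of stable maps over a curve $T$ has its image in a single surface, so $\theta$ is flat along $T$ by the same theorem. By Lemma \ref{L:test}, $\theta$ is flat.

\emph{(a) implies (b).} Let $\theta$ be a twisting. By Lemma \ref{L:comm}, Lemma \ref{L:model} applies. Let $B$ be a curve. Since $H_3(B)=0$, there is an element $b\in P(B)$. The function $\theta/\theta_b$ satisfies the hypotheses of Proposition \ref{P:cycle}. By that proposition and the last part of Theorem \ref{T:PRY}, there is a unique $b_B\in P(B)$ such that
$$\theta(f)=\theta_{b_B}(f)\quad\text{for all $f$ with image in $B$.}$$
By uniqueness, the $b_B$ are compatible with inclusions of curves.

For a singular $3$-chain $\Gamma$ with boundary in $B$, put
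$$\kappa(\Gamma)=a(\Gamma)\,b_B(\partial\Gamma)^{-1}.$$
Since $\delta a=1$ and $\delta b_B=a|_B$, this is a character of $\mathcal R$. It agrees with $a$ on $H_3(|X|)$.

We claim that $\kappa$ is trivial on the traces of any family $f_t$, $t\in T$, of stable maps. Let $B_t$ be the image of $f_t$. Fix $t_0$ and a regular neighborhood $O$ of $B_{t_0}$. Then $b_{B_{t_0}}$ extends to some $b_O\in P(O)$. For $t$ in a small disc around $t_0$ we have $B_t\subset O$. On this disc $\theta$ and $\theta_{b_O}$ are flat and agree at $t_0$, so they agree everywhere.

Let $\gamma$ be a path in the disc from $t$ to $t'$, and put $B=B_t\cup B_{t'}$. The class $c=b_O|_B/b_B\in H^2(B,S^1)$ satisfies
$$c(z(f_t))=\theta_{b_O}(f_t)/\theta(f_t)=1,$$
and likewise $c(z(f_{t'}))=1$. The chain $\Gamma=\tr(\gamma)$ lies in $O$, so $a(\Gamma)=b_O(\partial\Gamma)$. Hence $\kappa(\Gamma)=c(z(f_{t'})-z(f_t))=1$. Every path is a concatenation of such short paths, and the claim follows.

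By Proposition \ref{P:trace}, $a$ is trivial on $N(X)$. So $P(W)$ is nonempty for every surface $W$, which is (b).

\emph{Classification.} Let $\theta,\theta'$ be two twistings. Proposition \ref{P:cycle}, applied to $\theta'/\theta$ and all $B$, gives a unique character $\chi$ of the group of $1$-cycles with $\theta'(f)=\chi(z(f))\theta(f)$. It is constant on families of stable maps. By Lemma \ref{L:lift} it is constant on all families of cycles, so it factors through algebraic equivalence. Conversely, for such a character, $\chi(z(f))\theta(f)$ satisfies (T1)--(T4), and it is flat by Lemma \ref{L:test}.
\end{proof}

\subsection{The holonomy of a non-flat gerbe}
The twisting constructed above involves a choice. We now determine when the holonomy itself is a twisting. Fix an orbifold K\"ahler metric on $X$. Hodge theory is available by \cite{Ba1}. In particular, every gerbe has a connection with harmonic curvature.

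\begin{thm}\label{T:hol}
A gerbe $\G$ has a connection whose holonomy $\theta_\G$ is a twisting if and only if $c(\G)$ has zero periods on $N(X)$. In that case every connection with harmonic curvature has this property.
\end{thm}
\begin{proof}
Take any connection. On a regular neighborhood $O$ of a curve we can write $H=d\beta$. Subtracting $\beta$ gives a flat gerbe $\F$ on $X_O$ with the same holonomy line bundle, and
$$\theta_\G(f)=\theta_\F(f)\exp\Big(2\pi i\int_\Sigma f^*\beta\Big).$$
So $\theta_\G$ always satisfies (T1)--(T4), and only its flatness is in question.

Consider a family $f_t:\Sigma_t\to X$ over $T$, with projection $\pi$ to $T$. Locally on $T$, the formula says that $\theta_\G$ is flat exactly when $u(t)=\int_{\Sigma_t}f_t^*\beta$ is constant. The function $u$ is continuous, being the integral of a smooth form over a family of nodal curves. Outside finitely many points of $T$ the normalized family is a smooth fiber bundle, and there $du=\pi_*f^*H$. Call this form $\eta$. By Fubini's theorem,
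$$\int_\gamma\eta=\int_{\tr(\gamma)}H.$$
Integration of $H$ over semialgebraic chains is carried out in charts. By Stokes' theorem it defines a homomorphism $\mathcal R\to\R$. If $\theta_\G$ is flat, this homomorphism vanishes on all traces. It then vanishes on $N(X)$ by Proposition \ref{P:trace}.

Conversely, let $H$ be harmonic with zero periods on $N(X)$. Its component $H^{2,1}$ is closed. So $\partial u=\pi_*f^*H^{2,1}$ is closed, and $u$ is harmonic outside a finite set. Being continuous, $u$ is harmonic everywhere. Hence $\eta$ extends to a harmonic $1$-form on the compact curve $T$. Its periods are periods of $H$ on $N(X)$, so $\eta=0$. Thus $\theta_\G$ is flat along $T$, and Lemma \ref{L:test} finishes the proof.
\end{proof}

In this situation the twisted theory acts on twisted K-theory.

\begin{cor}
Suppose that $c(\G)$ has zero periods on $N(X)$. Then small quantum multiplication by $[H]$ is the cup product with $[H]$. After extending scalars to the Novikov ring, $K^*(X,\G)\otimes\C$ is a module over the twisted small quantum cohomology ring.
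\end{cor}
\begin{proof}
For $A\ne0$, an insertion of $[H]$ amounts to multiplying the integrand by $\pi_*f^*[H]\in H^1(\Mb_{0,2}(X,A),\R)$, where $\pi$ is the universal curve. This class vanishes on every curve $T$. By the Lefschetz theorem it vanishes on every smooth projective variety mapping to the moduli stack. The virtual class is a rational combination of images of such varieties, which proves the first assertion.

By \cite{TX}, $K^*(X,\G)\otimes\C$ is the cohomology of the $\LL_\G$-valued forms on $\wedge X$, for the flat connection plus a nonzero multiple of $H$. Take $H$ harmonic. By the $dd^c$-lemma for unitary local systems, this is the cohomology of multiplication by $[H]$ on $H^*_{CR}(X,\LL_\G)$. The kernel and image of this operator are ideals for the quantum product.
\end{proof}

\subsection{Calabi-Yau threefolds}
By a Calabi-Yau orbifold we mean an effective projective orbifold of dimension three with trivial canonical bundle and $H^1(X,\mathcal O)=0$. Deformations are those of the complex structure on the fixed differentiable orbifold, so they do not smooth any singularity. ``Very general'' means outside a countable union of proper analytic subsets of the deformation space.

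\begin{lem}\label{L:three}
On a projective orbifold of dimension three, every inner local system which admits a twisting is the holonomy line bundle of a gerbe.
\end{lem}
\begin{proof}
Let $\sigma\in H_3(|X|)$ be a torsion class. For a surface $W$ with smooth complement $V$, there is an exact sequence
$$H_3(W)\to H_3(|X|)\to H^3(V,\Z).$$
A torsion class in $H^3(V,\Z)$ vanishes on a smaller dense Zariski open set. This is a consequence of the Merkurjev-Suslin theorem; see \cite[Th\'eor\`eme 3.1]{CTV}. Hence $\sigma\in N(X)$.

By Theorem \ref{T:main}, the class $[a]$ is therefore trivial on torsion, so it is the exponential of a real class. Choose flat models on the members of a good cover, isomorphisms on the double overlaps, and $2$-isomorphisms on the triple overlaps. Their defect on the quadruple overlaps is a \v Cech cocycle representing $[a]$. By a partition of unity, it is the coboundary of a cochain of continuous circle-valued functions. After correcting the $2$-isomorphisms by this cochain, the models glue to a continuous gerbe on $X$. The correction does not affect holonomy line bundles, so this gerbe induces $\LL$.
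\end{proof}

\begin{thm}\label{T:CY}
Let $X$ be a very general deformation of a Calabi-Yau orbifold. For every gerbe on $X$, the holonomy of any connection with harmonic curvature is a twisting. An inner local system on $X$ admits a twisting if and only if it is the holonomy line bundle of a gerbe.
\end{thm}
\begin{proof}
By Theorem \ref{T:hol} and Lemma \ref{L:three}, it suffices to show that $N(X)$ is finite.

Let $X_0$ be the given orbifold. The proof of unobstructedness by G.~Tian \cite{GT} and Todorov \cite{To} uses only a local identity and K\"ahler Hodge theory. It therefore applies to $X_0$, by \cite{Ba1}. It gives a family $X_s$ over a ball in $H^1(X_0,T_{X_0})$, with a holomorphic family of holomorphic volume forms $\Omega_s$. Since $H^2(X_0,\mathcal O)=0$ by Serre duality, a positive line bundle deforms with $X_0$, and $|X_s|$ is projective by \cite{Ba2}. The local groups lie in $SL_3$. So $X_s$ is the canonical orbifold of $|X_s|$, and is algebraic.

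Let $\sigma\in H_3(|X_0|,\Q)$ and suppose that $\int_\sigma\Omega_s=0$ for all $s$. The class of $\Omega_0$ and the first derivatives of $[\Omega_s]$ span $H^{3,0}\oplus H^{2,1}$. So $\sigma$ annihilates this space and its conjugate, and $\sigma=0$. Hence, for very general $s$, the form $\Omega_s$ has nonzero period on every nonzero rational class. But a holomorphic $3$-form restricts to zero on any algebraic surface, so its periods on $N(X_s)$ vanish. Thus $N(X_s)$ is finite.
\end{proof}

\section{Computation}

\subsection{A smooth example}
On a manifold, a flat gerbe multiplies each invariant by a phase \cite[Corollary 6.2]{PRY}. This is no longer true for non-flat gerbes.

Let $X$ be a very general quintic threefold, and let $\G$ have harmonic curvature $H$. The twisted number of lines is $\sum_\ell\theta_\G(\ell)$, a sum over the $2875$ lines. If $\partial\Gamma=\ell-\ell'$, then
$$\theta_\G(\ell)/\theta_\G(\ell')=\exp\Big(2\pi i\int_\Gamma H\Big).$$
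As $c(\G)$ varies, these numbers are the values of all characters of the intermediate Jacobian on the Abel-Jacobi invariant of $\ell-\ell'$ (compare \cite{Ha}). This invariant is nonzero for some pair of lines \cite{G}. So for some gerbe the twisted number of lines has absolute value less than $2875$.

\subsection{The Vafa-Witten orbifold}\label{S:VW}
Let $E_j=\C/(\Z+\tau_j\Z)$, with coordinate $z_j=x_j+\tau_jy_j$, and let $Y=E_1\times E_2\times E_3$. Let $G\cong\Z_2\times\Z_2$ act by changing an even number of signs, and put $X=[Y/G]$. This is the example of \cite{VW}; its gerbes were studied in \cite{AP}.

The invariant part of $H^3(Y,\Z)$ is $\bigotimes_jH^1(E_j,\Z)\cong\Z^8$. Suppose that the eight square-free monomials in $\tau_1,\tau_2,\tau_3$ are linearly independent over $\Q$. They are the periods of $dz_1dz_2dz_3$. So $N(X)$ is finite, and the conclusions of Theorem \ref{T:CY} hold.

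The torus $Z=\{x_1=x_2=x_3=0\}\subset Y$ is invariant, and $G$ preserves its coorientation. Let $\G$ be the gerbe whose class is the equivariant Poincar\'e dual of $Z$. It has a connection with curvature $dx_1dx_2dx_3$.

\begin{prop}
Among the inner local systems on $X$ which admit a twisting, those induced by flat gerbes form a subgroup of index $4^8$. The theory twisted by $\G$ has $h^{1,1}=39$ and $h^{2,1}=3$. Its Euler number $72$ does not occur for any flat gerbe.
\end{prop}
\begin{proof}
The duals of the eight coordinate tori analogous to $Z$ show that every element of $\Z^8$ is the curvature class of a gerbe. By transfer, its periods on $H_3(|X|)$ lie in $\frac14\Z$. The quotients of the same tori by $G$ are cycles in $|X|$, on which the periods are, up to sign, one quarter of the eight coordinates. So the periods are integral exactly on $4\Z^8$. The first assertion follows from Lemma \ref{L:periods}.

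The group $G$ has $64$ fixed points, forming the vector space $Y[2]\cong\Z_2^6$. For a gerbe with class $c$, let $\epsilon(q)\in H^3(BG,\Z)=\Z_2$ be the restriction of $c$ to the fixed point $q$.

There are $48$ twisted sectors, all with degree shifting number one. Each is a sphere with four orbifold points, and each $q$ lies on three of them. The monodromy of the holonomy line bundle around $q$ is the commutator in $\widetilde G_q$, namely $(-1)^{\epsilon(q)}$. The four signs on a sector have product $1$ and determine the flat bundle. If all are $+1$, the sector contributes $H^*(\PP^1)$. If all are $-1$, it contributes $H^1$ of an elliptic curve. In the remaining case the associated double cover is a sphere, and the sector contributes nothing. In every case the Euler number is half the sum of the signs. The nontwisted sector has $h^{1,1}=h^{2,1}=3$. So the total Euler number is
$$\frac32\sum_{q}(-1)^{\epsilon(q)}.$$

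Let $w_1,w_2,w_3\in H^1(BG,\Z_2)$ be the characters by which $G$ acts on $z_1,z_2,z_3$. At a fixed point on $Z$, the class of $\G$ restricts to the Euler class of the normal space. Its reduction mod $2$ is $w_1w_2w_3\ne0$. So for $\G$ we have $\epsilon=1$ exactly at the eight fixed points on $Z$. Twelve sectors contain two of these points each, and the other $36$ contain none. This gives $h^{1,1}=39$ and $h^{2,1}=3$.

Now let $c$ be the class of a flat gerbe, so that $c$ is torsion. Let $M\subset Y$ be the torus through a fixed point spanned by any three of the six real coordinate directions. Its eight fixed points have the same tangent representation, with mod $2$ Euler class $e\ne0$. The mod $2$ localization formula \cite{AlP} gives
$$0=\int_Mc=\frac{w_1w_2w_3}{e}\sum_{q\in M}\epsilon(q)$$
in the field of fractions of $H^*(BG,\Z_2)$. So all third differences of $\epsilon$ in coordinate directions vanish, and $\epsilon$ is a polynomial of degree at most two on $\Z_2^6$. The square of the Gauss sum $\sum_q(-1)^{\epsilon(q)}$ is then zero or a power of two. In particular the sum is not $48$, and the Euler number is not $72$.
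\end{proof}

Some condition on the $\tau_j$ is needed. Suppose that $\tau_2=-1/\tau_1$, and let $C\subset E_1\times E_2$ be the graph of $z\mapsto z/\tau_1$. On $C$ we have $x_2=y_1$, so $\int_Cdx_1dx_2=1$. The surface $(C/\pm1)\times E_3$ maps to $|X|$. The product of $C/\pm1$ with the $x_3$-circle is a cycle on it, over which the curvature of $\G$ has period $\frac12$. By Theorem \ref{T:main}, $\LL_\G$ admits no twisting for this complex structure.

\subsection{A gerbe which cannot twist the quantum product}
When Theorem \ref{T:main} rules out a twisting, one might still hope to get an associative product from weights which ignore the gluing axiom. This can fail too.

Let $X=\PP(1,1,2)\times E$, with $E$ an elliptic curve. Let $h=c_1(\mathcal O(1))$, let $\lambda\in H^1(E,\Z)$ be primitive, and let $\G$ have class $h\lambda$. The only twisted sector is $B\Z_2\times E$. On it $\LL_\G$ has monodromy $(-1)^\lambda$ along $E$, so this sector has no cohomology. Thus
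$$H^*_{CR}(X,\LL_\G)=H^*(|X|,\C).$$
Only stable maps with nontwisted marked points can enter the quantum product. On their moduli spaces the coefficient system is trivial, and a flat trivialization is a locally constant nonzero function.

\begin{prop}
Give an arbitrary nonzero weight to each connected component of the spaces of genus zero stable maps to $X$ with three nontwisted marked points, with weight $1$ on the constant maps. The resulting product on $H^*_{CR}(X,\LL_\G)$ is not associative.
\end{prop}
\begin{proof}
Such a map is constant in the direction of $E$. Its degree $d=\int h$ is an integer by the Riemann-Roch theorem, and $c_1(X)=4h$. So the Novikov variable $q$ has degree $8$, and
$$h*h=h^2,\qquad h*h^2=h^3=0,\qquad h^2*h^2=\Psi_{0,3,1}(h^2,h^2,pt)\,q.$$
The coarse space of $\PP(1,1,2)$ is a quadric cone in $\PP^3$, and $h^2$ is half the class of a point on it. A map of degree one has image a smooth conic or a union of at most two rulings. So exactly one such map passes through three general points of the cone and lies over a given point of $E$. It is the plane section through the three points. It misses the vertex and has normal bundle $\mathcal O(2)\oplus\mathcal O$, so it is counted with multiplicity one. If $w$ is its weight, then
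$$(h*h)*h^2=\frac w4\,q\ne0=h*(h*h^2).\qedhere$$
\end{proof}

\end{document}
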